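# Likelihood Ratio Tests in Perturbation Models and Finite Mixtures: The Volume-of-Tube Formula at Finite Sample Size

Claude

*Autonomous unpublished manuscript*

**Abstract**

The volume-of-tube calibration of Pilla and Loader (2005) rests on two successive limits: first the sample size $n$ tends to infinity, and then the threshold $c$. This article shows that, for the likelihood ratio test, the two limits can be taken together. (1) For a perturbation of a known density, and for $m$ against $m+1$ mixture components with estimated parameters, we prove that the null tail probability equals that of the limiting Gaussian field up to a relative error $O(cn^{-1/2+\varepsilon})$. This carries all terms of the tube formula over to finite $n$. (2) For $m$ against $m+q$ components, with arbitrary $m$, $q$ and parameter dimension, we find the exact tail asymptotics throughout the range $c\to\infty$, $c=o(\sqrt n)$. (3) We show that neither this range nor the order $c/\sqrt n$ can be improved in general, and that the score statistic can fail already at $c=2\log n$.

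*Keywords:* Change of measure, Gaussian random field, Likelihood ratio test, Moderate deviations, Multivariate mixtures, Nuisance parameters, Volume-of-tube formula.

## 1 Introduction and Motivation

The tube formula is designed for small significance levels. At such levels a weak limit theorem says little, since its error may exceed the probability being approximated. What is needed is control of the *relative* error when the threshold grows with the sample size.

### 1.1 Perturbation Models

Let $X_1,\dots,X_n$ be i.i.d., with density $f$ with respect to $\mu$ under the null law $\mathbb P_0$. Let $\{\psi_\theta:\theta\in\Theta\subset\mathbb R^d\}$ be a family of densities. In **Model F** the fixed density $f$ is tested against $(1-\eta)f+\eta\psi_\theta$, $0\le\eta\le1$. Put $\ell(p)=\sum_i\log(p/f)(X_i)$, and let $\ell_0$ be the supremum of $\ell$ over the null model. The likelihood ratio test (LRT) statistic is $\Lambda_n=2(\sup\ell-\ell_0)$.

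Pilla and Loader (2005, Theorems 2–4) show that $\Lambda_n^{1/2}$ and their maximal score statistic $\mathcal T$ are governed, for fixed $c$, by the supremum of a Gaussian field $Z$. Their main approximation is
$$\mathbb P(\sup Z\ge c)=\mathcal V(c)+o(c^{-1}e^{-c^2/2}),\qquad \mathcal V(c)=\sum_{j=0}^d\frac{\zeta_j}{A_{d+1-j}}\mathbb P(\chi^2_{d+1-j}\ge c^2).\tag{1.1}$$
Here $A_j=2\pi^{j/2}/\Gamma(j/2)$, and the $\zeta_j$ are the tube coefficients of the index manifold. The function $\mathcal V$ is also the expected Euler characteristic of the excursion set (Takemura and Kuriki, 2002). Taylor, Takemura and Adler (2005) proved that the remainder is exponentially smaller than $\mathcal V$. These tail results concern the Gaussian limit only.

### 1.2 Inference in Mixture Models

In **Model M**, mixtures of at most $m$ of the $\psi_\theta$ are tested against mixtures of at most $m+q$. All weights and support points are estimated. The true density is $f=\sum_{j\le m}\beta_j^0\psi_{\theta_j^0}$, with positive weights and distinct support points interior to $\Theta$.

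The weak limit of $\Lambda_n$ is known (Dacunha-Castelle and Gassiat, 1999; Liu and Shao, 2003; Azaïs, Gassiat and Mercadier, 2009). Ekvall et al. (2026) give a recent general treatment, again at fixed thresholds. For $q\ge2$ the index set of the limit typically has nonconvex tangent cones, so the theorem of Taylor et al. does not apply even to the limit.

### 1.3 Large Deviations for Likelihood Ratios and Scan Statistics

The LRT is known to be unusually accurate in the tails of regular problems (Woodroofe, 1978; Mykland, 1999). For scans, the closest work is that of Chan and Lai (2006) on asymptotically Gaussian fields and of Nardi, Siegmund and Yakir (2008) on score fields. We know of no earlier relative error theorem with growing threshold for the mixture LRT.

We borrow the likelihood ratio identity of Siegmund and Yakir (2000), the block method of Pickands (1969), and the coupling of Zaitsev (1987). Our mixture coordinates are in the spirit of the locally conic parametrization of Dacunha-Castelle and Gassiat (1999) and the local geometry of Gassiat and van Handel (2014).

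### 1.4 Main Results

1. In Section 3 we compare $\mathbb P_0(\Lambda_n\ge c^2)$ with $\mathbb P(\sup Z\ge c)$ in Model F and in Model M with $q=1$. The relative error is $O(cn^{-1/2+\varepsilon})$, and (1.1) follows for the LRT itself.
2. In Section 4 we obtain the leading term of the tube formula for every $q$, in the whole range $c=o(\sqrt n)$.
3. In Section 4.2 we give examples that mark the limits of these statements.

Section 2 prepares the tools, Section 5 discusses what remains open, and Section 6 contains the longer proofs. Appendix A expresses the geometric constant through the covariance function.

## 2 The Loglikelihood Ratio Process and its Fundamental Properties

Write $\langle g,g'\rangle=\int gg'/f\,d\mu$, with norm $\|\cdot\|$. The following conditions are assumed throughout.

**A1:** $\Theta$ is compact and convex with nonempty interior. In Model F a single point ($d=0$) is also allowed. The density $\psi_\theta$ is $C^\infty$ in $\theta$ near a compact convex neighborhood $\Theta^+$ of $\Theta$.

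**A2:** Let $\underline H=f/2$ in Model F and $\underline H=\inf_{\Theta^+}\psi_\theta$ in Model M. Let $H_l=f+\max_{|\alpha|\le l}\sup_{\Theta^+}|\partial^\alpha\psi_\theta|$. Then $\underline H>0$ and $\int(H_l/\underline H)^KH_l\,d\mu<\infty$ for all $l$ and $K$.

**A3:** In Model F, $\psi_\theta\ne f$ and $\theta\mapsto(\psi_\theta-f)/\|\psi_\theta-f\|$ is an injective immersion. In Model M, the functions $\partial^\alpha\psi_\theta$, $|\alpha|\le4$, taken at any $2(m+q)$ distinct points of $\Theta^+$, are linearly independent.

In Model M these conditions cover multivariate normal location mixtures, Poisson mixtures, and binomial mixtures with at least $10(m+q)$ trials. No exponential moments are required.

Fix $H=H_l$ with $l$ large. Put $F=H/\underline H$ and $|g|_*=\sup|g|/H$, so that $\|g\|\le C|g|_*$. Derivatives and error terms for densities refer to $|\cdot|_*$. Call a density *admissible* if $\underline H\le p\le H$. For admissible $p,p'$ and $\omega=|p-f|_*+|p'-f|_*$, Taylor's formula gives
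$$|\log(p'/p)|\le F|p'-p|_*,\qquad |\log(p'/p)-(p'-p)/f|\le CF^2\omega|p'-p|_*,\tag{2.1}$$
$$\mathrm{KL}(p,p')=\tfrac12\|p-p'\|^2+O(\omega|p-p'|_*^2).\tag{2.2}$$

We use Rosenthal's inequality together with *chaining* (van der Vaart and Wellner, 1996, Theorem 2.2.4). The latter says that if $Y_z$ is indexed by a subset of $[0,1]^j$ and $\|Y_z-Y_{z'}\|_{L^K}\le a|z-z'|$ with $K>j$, then the oscillation of $Y$ is $O(a)$ in $L^K$.

Let $e=(e_1,\dots,e_k)$ be an orthonormal basis of the tangent space of the null model at $f$. In Model F, $k=0$. Let $\Pi$ project onto the orthogonal complement of $e$, and put $\xi_\theta=\Pi(\psi_\theta-f)$. Near $f$, write the null densities as $f_y$, where $y=\langle f_y-f,e\rangle$. Then $f_y=f+y\cdot e+O(|y|^2)$. If $\langle p-f,e\rangle=t/\sqrt n$ and $y'=t'/\sqrt n$, it follows that
$$\mathbb E_p\,\ell(f_{y'})=t\cdot t'-\tfrac12|t'|^2+O\{|t'|^2(|p-f|_*+|y'|)\}.\tag{2.3}$$

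**Lemma 1.** *If a $|\cdot|_*$-compact set of densities does not contain $f$, then $\ell<0$ on it except with $\mathbb P_0$-probability $O(e^{-an})$, for some $a>0$.*

*Proof.* Each member $p$ satisfies $\int\{f(p+\delta H)\}^{1/2}d\mu<1$ for small $\delta$. Apply Markov's inequality to $\sup e^{\ell/2}$ on the $\delta$-ball about $p$, and take a finite subcover. ∎

By A3 and Lemma 1, only a neighborhood of $f$ matters when $c=o(\sqrt n)$.

A *cell* is a set of admissible densities $p_z$, indexed by a subset of $[0,1]^j$, with $|p_z-p_{z'}|_*\le C|z-z'|/\sqrt n$. A statistic $\Xi$ is *split* if $\Xi\le\Xi_1+\Xi_2$, where $\Xi_i$ depends only on the $i$th half of the sample. Suprema of absolute centered sums are split in the obvious way.

**Lemma 2.** *Let $p$ belong to a cell $\mathcal C$, with $|p-f|_*\le C\|p-f\|$ sufficiently small. Put $\sigma^2=\mathrm{Var}_p\,\ell(p)$. Then $\sigma\asymp\sqrt n\|p-f\|$, and for all $x$, all $b\ge0$ and every split $\Xi$,*
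$$\mathbb P_0\Big(\sup_{\mathcal C}\ell\ge x,\ \Xi\ge b\Big)\le\frac{Ce^{-x}}{1+\sigma}\max_i\mathbb P_p(\Xi_i\ge b/2)^{1/2},\tag{2.4}$$
$$\mathbb P_0\Big(\sup_{\mathcal C}\ell\ge x,\ |\ell(p)-x|\ge b\Big)\le\frac{Ce^{-x-b/2}}{1+\sigma}.\tag{2.5}$$

*Proof.* By (2.1), $\log(p/f)$ has variance of order $\|p-f\|^2$ and a bounded standardized third moment. By the Berry–Esseen theorem, either half of $\ell(p)$ falls in a given unit interval with $\mathbb P_p$-probability at most $C/(1+\sigma)$. Conditioning on the other half gives, for any unit interval $I$ and any split $\Xi$,
$$\mathbb P_p(\ell(p)\in I,\ \Xi\ge b)\le\frac{C}{1+\sigma}\max_i\mathbb P_p(\Xi_i\ge b/2).\tag{2.6}$$

The statistic $\Delta=\sup_{\mathcal C}\ell-\ell(p)$ is split. For each $K$ we have $\mathbb E_p(p_z/p)^K\le1+C_K/n$, because the linear term has mean zero. Also $\ell(p_z)-\ell(p_{z'})$ is $O(|z-z'|)$ in every $L^K$. Chaining applied to $e^{\ell(p_z)-\ell(p)}$, and to its half-sample versions, shows that all exponential moments of $\Delta_1$ and $\Delta_2$ are bounded.

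Now use $d\mathbb P_0=e^{-\ell(p)}d\mathbb P_p$ and decompose according to $\ell(p)-x\in[j,j+1)$, $j\in\mathbb Z$. The weight is at most $e^{-x-j}$. For $j<0$ we need $\Delta\ge|j|-1$, so (2.6) bounds the $\mathbb P_p$-probability by $Ce^{-4|j|}/(1+\sigma)$. Summation gives (2.5). Taking the geometric mean of this bound and (2.6) for $\Xi$ gives (2.4). ∎

## 3 Testing for the Presence of Perturbation

This section treats Model F, and Model M with $q=1$.

### 3.1 Singularities and Nuisance Parameters

In Model M, $\xi_\theta$ vanishes at each $\theta_j^0$. For $d\ge2$ the limit of $\xi_\theta/\|\xi_\theta\|$ depends on the line of approach. We therefore let $W$ be $\Theta$ with each $\theta_j^0$ replaced by the projective space of lines through it. In Model F, let $W=\Theta$.

**Lemma 3.** *The map $s=\xi_\theta/\|\xi_\theta\|$ extends to a smooth embedding of $W$. A neighborhood of $f$ in the alternative model is parametrized by admissible densities $P(y,\rho,w)$, $|y|\le\delta$, $0\le\rho\le\delta$, $w\in W$. They satisfy $P(y,0,w)=f_y$, $\langle P-f,e\rangle=y$ and, with $\varpi=|y|+\rho$,*
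$$\partial_yP=e+O(\varpi),\qquad\partial_\rho P=s(w)+O(\varpi),\qquad\rho^{-1}\partial_wP=\partial s(w)+O(\varpi).\tag{3.1}$$

*Proof.* In Model F take $P=f+\rho s(\theta)$. In Model M let $\lambda$ collect the weights $\beta_j$ and support points $\bar\theta_j$ of a null mixture $f_\lambda$. Away from the $\theta_j^0$, use the family $(1-\rho)f_\lambda+\rho\psi_\theta$.

Near $\theta_j^0$ write $\theta=\theta_j^0+zv$ with $|v|=1$, and identify $(z,v)$ with $(-z,-v)$. These are coordinates on $W$. Let $a\ge0\ge b$ satisfy $a+b=z$ and $ab=-\rho$. Split the atom $\bar\theta_j$ into $\bar\theta_j+av$ and $\bar\theta_j+bv$, preserving its weight and mean. The resulting density is
$$f_\lambda+\beta_j\rho\,g[0,a,b],$$
where $g[0,a,b]$ is the second divided difference of $g(a)=\psi_{\bar\theta_j+av}$.

This divided difference is smooth in $(z,\rho)$ up to $\rho=0$. Indeed, $\partial_z$ and $\partial_\rho$ are combinations, with coefficients polynomial in $z$, of $\partial_a+\partial_b$ and $(\partial_a-\partial_b)/(a-b)$. Both operators preserve smooth symmetric functions.

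At the true $\lambda$ and $\rho=0$, the projection of $g[0,a,b]$ is
$$\xi_\theta/z^2=\Pi\{\tfrac12\nabla^2\psi[v,v]+\tfrac z6\nabla^3\psi[v,v,v]+\tfrac{z^2}{24}\nabla^4\psi[v,v,v,v]+O(z^3)\}.\tag{3.2}$$
By A3, this function and its first and second derivatives on $W$ are linearly independent at $z=0$. The same holds for $\xi_\theta$ elsewhere. Again by A3, distinct points of $W$ give distinct directions. Thus $s$ is an embedding.

In both families, replace $\lambda$ by $y$ using the inverse function theorem, and rescale $\rho$ so that $\partial_\rho P=s(w)$ at $\varpi=0$. On the overlap, the change of coordinates is
$$(y,\rho,w)\mapsto(y,\ \rho\{1+O(\varpi)\},\ w+O(\varpi)),$$
with smooth error terms. Multiply these error terms by a cutoff function of $w$. The new map fixes $\{\varpi=0\}$ and has invertible differential there. It is therefore a diffeomorphism near that set, and it glues the two families.

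A mixing distribution near the true one has either an atom away from the $\theta_j^0$ or two atoms near one of them, so it is covered. Taylor's formula gives (3.1). ∎

### 3.2 Distribution of the Likelihood Ratio Statistic

Let $G$ be the isonormal process for $\langle\cdot,\cdot\rangle$, and put $Z(w)=G(s(w))$. This is the field of Pilla and Loader, with their adjustment for nuisance parameters in Model M.

**Theorem 1.** *Consider Model F, or Model M with $q=1$. For every $\varepsilon>0$, uniformly in $1\le c\le n^{1/2-\varepsilon}$,*
$$\mathbb P_0(\Lambda_n\ge c^2)=\mathbb P(\sup Z\ge c)\,\{1+O(cn^{-1/2+\varepsilon})\}.$$

The proof is in Section 6. We combine it with Theorem 4.3 of Taylor et al. (2005), in the following form. Let $Z$ be a smooth centered Gaussian field of unit variance on a compact piecewise smooth manifold with convex support cones. Suppose that its correlation is below one off the diagonal and that $(\nabla Z,\nabla^2Z)$ is nondegenerate. Then $\mathbb P(\sup Z\ge c)=\mathcal V(c)+O(e^{-(1+\alpha)c^2/2})$ for some $\alpha>0$. In Model M, nondegeneracy was checked after (3.2).

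**Corollary 1.** *In the setting of Theorem 1, let $\Theta$ be a box or have smooth boundary. In Model F assume also that $(\nabla Z,\nabla^2Z)$ is nondegenerate. Then, with $\mathcal V$ computed on $s(W)$,*
$$\mathbb P_0(\Lambda_n\ge c^2)=\mathcal V(c)+O\big(e^{-(1+\alpha)c^2/2}+c^dn^{-1/2+\varepsilon}e^{-c^2/2}\big).$$
*In particular, (1.1) holds with $\mathbb P_0(\Lambda_n\ge c^2)$ on its left side whenever $c\to\infty$ and $c\le n^{1/(2d+2)-\varepsilon}$.*

## 4 Testing for the Order of a Mixture Model

### 4.1 Testing $m$ versus $m+q$ Components

Put $D=q(d+1)$. Let $\kappa_0$ be the $(D-1)$-dimensional volume of
$$\mathcal M=\Big\{\frac{\sum_{i\le q}\eta_i\xi_{\theta_i}}{\|\sum_{i\le q}\eta_i\xi_{\theta_i}\|}:\ \eta_i>0,\ \theta_i\in\Theta,\ \xi_{\theta_i}\ne0\Big\}.$$

**Theorem 2.** *Consider Model M with any $m,q,d\ge1$, or Model F with $q=1$. Then $0<\kappa_0<\infty$. If $c\to\infty$ and $c/\sqrt n\to0$, then*
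$$\mathbb P_0(\Lambda_n\ge c^2)\sim\frac{\kappa_0}{(2\pi)^{D/2}}\,c^{D-2}e^{-c^2/2}\sim\frac{\kappa_0}{A_D}\,\mathbb P(\chi_D^2\ge c^2).$$

*Remark 1:* Letting $n$ grow fast enough shows that the weak limit of $\Lambda_n$ has the same tail asymptotics. For $q=1$, Theorems 1 and 2 together give $\mathbb P_0(\Lambda_n\ge c^2)/\mathbb P(\sup Z\ge c)\to1$ uniformly in $1\le c\le c_n$, for every $c_n=o(\sqrt n)$.

### 4.2 Examples Limiting the Range

**Proposition 1.**

*(a) In Theorem 1 the error cannot be replaced by $o(c/\sqrt n)$. In Remark 1 one cannot take $c_n=a\sqrt n$ for any $a>0$.*

*(b) For binomial mixtures, Theorem 2 fails at $c=a\sqrt n$ when $a$ is large.*

*(c) In Model F with $f=N(0,1)$, $\psi_\theta=N(\theta,1)$ and $\Theta=[1,2]$, the score statistic $\mathcal T=\sup_\theta n^{-1/2}\sum_i(s(\theta)/f)(X_i)$ satisfies $\mathbb P_0(\mathcal T\ge c)/\mathbb P(\sup Z\ge c)\to\infty$ for $2\log n\le c\le\sqrt n$.*

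*Proof.* (a) Take Model F with $d=0$, $f$ uniform on $\{0,1\}$ and $\psi$ concentrated at $1$. If there are $j>n/2$ ones, then $\Lambda_n=c_j^2\le2n(2j/n-1)^2$. Successive binomial probabilities beyond $j$ have ratio at most $(n-j)/(j+1)$. Hence
$$\frac{\mathbb P_0(\Lambda_n=c_j^2)}{\mathbb P_0(\Lambda_n\ge c_j^2)}\ge\frac{2j-n}{n}\ge\frac{c_j}{\sqrt{2n}}.$$
No continuous function approximates jumps of this relative size with an error of smaller order.

(b) The likelihood ratio of one observation is bounded, so $\Lambda_n\le Cn$.

(c) At $\theta=1$ the summands are $(e^{X_i-1/2}-1)/\sqrt{e-1}$. The first exceeds $2n$ if $X_1\ge2+\log n$. By Cantelli's inequality, the others sum to at least $-\sqrt n$ with probability at least $1/2$. Thus $\mathbb P_0(\mathcal T\ge\sqrt n)\ge\frac12e^{-\log^2n}$ for large $n$, whereas $\mathbb P(\sup Z\ge c)=O(e^{-c^2/2})$. ∎

## 5 Discussion

The score statistic and the LRT have the same weak limit, but they behave differently in the tail. For the LRT the tube formula remains correct to first order up to $c=o(\sqrt n)$, even when the scores are lognormal.

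We expect the factor $n^\varepsilon$ in Theorem 1 to be removable, but we have not proved this. For $q\ge2$ we obtain only the leading term. Our smoothness and moment conditions are stronger than those of Pilla and Loader, and Model F excludes a known null density belonging to the family $\{\psi_\theta\}$. All constants are evaluated at the true $f$, and the effect of estimating them is not studied.

## 6 Proofs

Throughout, $x=c^2/2$, and $\delta$ is small. For a family $P(y,\rho,w)$ we use the coordinates $\gamma=(t,u,w)=(\sqrt n\,y,\sqrt n\rho,w)$ and write $P_\gamma$ and $\ell(\gamma)$. Put $\bar\ell(\gamma)=n\,\mathrm{KL}(P_\gamma,f)$, and let $u_w$ solve $\bar\ell(0,u_w,w)=x$. Under a given sampling law, $\nu(g)=n^{-1/2}\sum_i\{g(X_i)-\mathbb Eg\}$.

### 6.1 Proof of Theorem 1

Put $R=n^\varepsilon$, $r=c/\sqrt n$ and $\epsilon_n=R^Cr$. The exponent $C$ may increase from line to line but depends only on $k$ and $d$. Since $\varepsilon$ is arbitrary, it suffices to prove a relative error $O(\epsilon_n)$ when $\epsilon_n\le1/R$.

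*Negligible* means $O(n^{-K})$ for every $K$. Stochastic bounds below hold outside events of negligible probability. By Rosenthal's inequality, $|\nu(g)|\le Ra$ when $|g|\le aF^C$. Such bounds hold simultaneously over our parameter sets, at an extra cost $1/n$: use a net of polynomial size, noting that the Lipschitz constants are polynomial in $n$ and $\sum_iF(X_i)$.

**Step 1: Change of measure.** Let $\Gamma$ be the domain of $\gamma$ in Lemma 3. Put $h_\gamma=t\cdot e+us(w)$ and $\mathfrak d=\|h_{\gamma'}-h_\gamma\|$. Since $s$ is an embedding,
$$\mathfrak d\asymp|t-t'|+|u-u'|+\min(u,u')\,\mathrm{dist}(w,w')\asymp|h_{\gamma'}-h_\gamma|_*.$$
Integrate (3.1) along a path that changes $w$ at the smaller value of $u$. This gives
$$\sqrt n(P_{\gamma'}-P_\gamma)=h_{\gamma'}-h_\gamma+O\{(\varpi+\varpi')\mathfrak d\}.\tag{6.1}$$

In this proof, let $\ell^*$ and $\ell_0$ denote the maxima over $\Gamma$ and over $\{u=0\}$. Put $I=\int_\Gamma e^{\ell(\gamma)}d\gamma$ and $\Phi_x(\ell)=e^xI^{-1}\mathbf 1\{\ell^*-\ell_0\ge x\}$. Inserting $1=\int e^{\ell(\gamma)}I^{-1}d\gamma$ gives
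$$e^x\,\mathbb P_0(\ell^*-\ell_0\ge x)=\int_\Gamma\mathbb E_\gamma\Phi_x(\ell)\,d\gamma.\tag{6.2}$$
The same identity holds for $\ell^G(\gamma)=G(h_\gamma)-\frac12\|h_\gamma\|^2$, where $\mathbb E_\gamma$ shifts $G$ by $\langle\cdot,h_\gamma\rangle$. Up to $O(e^{-an})$, the two probabilities are $\mathbb P_0(\Lambda_n\ge c^2)$ and $\mathbb P(\sup Z\ge c)$.

We have $e^x\mathbb P(\sup Z\ge c)\ge a/c$, and $\Gamma$ has polynomial volume. So negligible errors in the integrand can be ignored. Integrating over a small ball about the maximizer gives
$$\Phi_x(\ell)\le C(1+\mathrm{Lip}\,\ell)^{k+d+1}e^{x-\ell^*}\mathbf 1\{\ell^*\ge x+\ell_0\}.\tag{6.3}$$
Thus $\Phi_x$ has a polynomially bounded second moment, and events of negligible probability can be ignored too. The same is true for $\ell^G$.

**Step 2: Localization.** Under $\mathbb P_\gamma$, (2.1), (2.2) and (6.1) give, for all $\gamma'$,
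$$\ell(\gamma')-\ell(\gamma)\le-a\mathfrak d^2+CR\mathfrak d+1.$$
Hence $\ell^*\le\ell(\gamma)+CR^2$. Moreover $\ell^*$ is attained in the ball $\mathcal N=\{\mathfrak d\le C_1R\}$, which carries all but a negligible fraction of $I$.

By (2.3), $\ell_0\ge|t|^2/4-CR|t|-1$. So (6.3) is negligible unless $|t|\le CR$ and $|\ell(\gamma)-x|\le CR^2$. In that case (2.3) also shows that $\ell_0$ is attained at some $|t'|\le CR$. Differentiating $\bar\ell$ and using (3.1) gives
$$\partial_u\bar\ell(0,u,w)=u+O(u^2/\sqrt n),\qquad\partial_t\bar\ell=t+O\{(|t|+u)^2/\sqrt n\}.\tag{6.4}$$
In particular $u_w=c\{1+O(r)\}$. Since $\ell(\gamma)=\bar\ell(\gamma)+O(R(u+R))$, only $|u-u_w|\le CR$ contributes. The same statements hold for $\ell^G$, with $c$ in place of $u_w$.

**Step 3: Translation.** Fix a contributing $\gamma=(t,u,w)$. If $c>R^2$, let $\tilde\gamma'$ be obtained from $\gamma'\in\mathcal N$ by adding $c-u_w$ to $u'$. If $c\le R^2$, let $\tilde\gamma'=\gamma'$. Both $\gamma\mapsto\tilde\gamma$ and $\gamma'\mapsto\tilde\gamma'$ preserve measure. Write $\tilde h=h_{\tilde\gamma}$ and $\tilde h'=h_{\tilde\gamma'}$. The translation changes $h_{\gamma'}-h_\gamma$ by $O(r\mathfrak d)$. Therefore (2.1)–(2.3) and (6.1) give, uniformly on $\mathcal N$ and for $|t'|\le CR$,
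$$\ell(\gamma')-\ell(\gamma)=\nu\{(\tilde h'-\tilde h)/f\}-\tfrac12\|\tilde h'-\tilde h\|^2+O(\epsilon_n),\tag{6.5}$$
$$\ell(f_{t'/\sqrt n})=t'\cdot\{t+\nu(e/f)\}-\tfrac12|t'|^2+O(\epsilon_n).\tag{6.6}$$
Also $\ell(\gamma)=\bar\ell(\gamma)+\sigma\nu(Y)$, where $Y$ is the standardized version of $\log(P_\gamma/f)$ and $\sigma^2=\mathrm{Var}_\gamma\ell(\gamma)$.

**Step 4: Coupling.** We use Zaitsev's inequality as stated by Berthet and Mason (2006, (1.1)). Given $b>0$, a sum of independent centered vectors in $\mathbb R^N$, each of norm at most $B$, can be coupled with a Gaussian vector of the same covariance so that their distance exceeds $b$ with probability at most $CN^2\exp\{-b/(CN^2B)\}$.

Apply this to $Y$, to $e/f$, and to the derivatives of $s(w)/f$ up to a fixed order $l'$ at the points of a $1/R$-net of $W$. There are $O(R^d)$ functions, each bounded by $CF^C$. Truncating them to $\{F^C\le R\}$ has negligible effect on both the sums and their Gaussian counterparts. We obtain an isonormal process $\mathbb W$ on $L^2(\mu)$ such that
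$$\nu(g)=\mathbb W\{(g-\mathbb E_\gamma g)\sqrt{P_\gamma}\}+O(R^C/\sqrt n)$$
for these functions. Choose $l'$ with $R^{-l'}\le n^{-3}$. Taylor's formula then extends the approximation to $w\mapsto s(w)/f$ in the norm of $C^1(W)$.

The $L^2(\mu)$ distance between $(g/f-\mathbb E_\gamma(g/f))\sqrt{P_\gamma}$ and $g/\sqrt f$ is $O(\epsilon_n|g|_*)$ whenever $\int g\,d\mu=0$. Apply this to $e$ and to $s$ and its first two derivatives, and use chaining. We may then replace $\nu(g/f)$ by $\mathbb W(g/\sqrt f)$ in (6.5) and (6.6).

Put $\tilde\sigma=\|\tilde h\|$. By (2.1), the unit vectors $\tilde h/(\tilde\sigma\sqrt f)$ and $Y\sqrt{P_\gamma}$ are $O(\epsilon_n)$ apart. Let $\mathcal O$ rotate the first to the second within their plane, and define $G(g)=\mathbb W(\mathcal O(g/\sqrt f))$. This process is isonormal. As $\mathcal O$ differs from the identity by an operator of rank at most two and norm $O(\epsilon_n)$, equations (6.5) and (6.6) hold with $G(g)$ in place of $\nu(g/f)$. In addition,
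$$\ell(\gamma)=\bar\ell(\gamma)+\sigma N+O(\epsilon_n),\qquad N=G(\tilde h)/\tilde\sigma.\tag{6.7}$$

**Step 5: Matching the level.** The main terms of (6.5) and (6.6) are now exactly those of $\ell^G$ under $\mathbb P_{\tilde\gamma}$. The Gaussian counterpart of (6.7) is $\tilde\sigma^2/2+\tilde\sigma N$. If $c\le R^2$, the two differ by $O(\epsilon_n)$.

If $c>R^2$, then (6.4) and the choice of translation give
$$\bar\ell(\gamma)=\tfrac12\tilde\sigma^2+O(c\epsilon_n),\qquad\sigma/\tilde\sigma=1+O(\epsilon_n),\qquad|\tfrac12\tilde\sigma^2-x|\le CRc.$$
Hence the deterministic number
$$b=\frac{\bar\ell(\gamma)-x}{\sigma}-\frac{\tilde\sigma^2/2-x}{\tilde\sigma}$$
is $O(\epsilon_n)$. Replace $G$ by $G+b\langle\cdot,\tilde h\rangle/\tilde\sigma$. This changes (6.5) and (6.6) by $O(\epsilon_n)$. It multiplies the law of $G$ by a density that is $1+O(\epsilon_n)$ outside a negligible event. After the replacement,
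$$\ell(\gamma)-x=(\sigma/\tilde\sigma)\{\ell^G(\tilde\gamma)-x\}+O(\epsilon_n).$$
By Step 2, only values $|\ell(\gamma)-x|\le CR^2$ matter, so the factor $\sigma/\tilde\sigma$ costs $O(\epsilon_n)$.

In both cases, $\ell$ on $\mathcal N$ and $\ell_0$ agree with their Gaussian counterparts to within $O(\epsilon_n)$, unless both integrands are negligible. Up to negligible terms,
$$(1-C\epsilon_n)\,\mathbb E_{\tilde\gamma}\Phi_{x+C\epsilon_n}(\ell^G)\le\mathbb E_\gamma\Phi_x(\ell)\le(1+C\epsilon_n)\,\mathbb E_{\tilde\gamma}\Phi_{x-C\epsilon_n}(\ell^G).$$
Integrate this using (6.2).

It remains to show that $\log\mathbb P(\sup Z\ge c)$ is Lipschitz in $x$ for $c\ge1/2$. Let $g(c)$ be the standard normal quantile of $\mathbb P(\sup Z\le c)$. It is finite for $c>0$, it satisfies $g(c)\le c$, and it is concave by Ehrhard's (1983) inequality. Thus $g'$ is bounded on $[1/2,\infty)$. The Mills ratio bound then gives $|\partial_c\log\mathbb P(\sup Z\ge c)|\le Cc$, as required. ∎

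### 6.2 Proof of Theorem 2

Now $c\to\infty$ and $c=o(\sqrt n)$. We first treat an abstract family and then cover the mixture model by such families.

A *cone chart* is a $C^1$ family of admissible densities $P(y,\rho,w)$, defined for $|y|<\delta$, $0<\rho<\delta$ and $w$ in a bounded open convex set $W\subset\mathbb R^{D-1}$, with the following properties.

- $P(y,0+,w)=f_y$, $\langle P-f,e\rangle=y$, and $\rho^{-1}\partial_wP$ is bounded.
- As $(y,\rho)\to0$, uniformly in $w$, $\partial_yP\to e$ and $\partial_\rho P\to\xi(w)$, where $\inf\|\xi\|>0$.
- As $(y,\rho)\to0$, $\rho^{-1}\partial_wP\to\partial\xi(w)$ locally uniformly on an open set $W'\subset W$ of full measure.

Put $s=\xi/\|\xi\|$, and let $J(w)$ be the square root of the Gram determinant of $\partial s(w)$. It is bounded and may vanish. Write $\pi_n=c^{-1}e^{-x}$, and for a parameter set $B$ let $E(B)=\{\sup_B\ell\ge x+\ell_0\}$.

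For small $\delta$, both norms of $\sqrt n(P_\gamma-f)$ are of order $|t|+u$. Differentiation gives
$$\partial_u\bar\ell(0,u,w)\asymp u,\qquad|\partial_t\bar\ell|\le C(|t|+u),\qquad|\partial_w\bar\ell(0,u,w)|\le Cu^2.\tag{6.8}$$
Also $u_w\sim c/\|\xi(w)\|$, and (6.8) gives $|u_w-u_{w'}|\le Cc|w-w'|$.

**Lemma 4.** *Let $U$ be the intersection of $W$ with a cube of side $1/c$, and let $w\in U$. For $L\ge0$, the set $B=\{(t,u,w'):w'\in U,\ |t|+|u-u_w|\ge L\}$ satisfies $\mathbb P_0(E(B))\le C\pi_n/(1+L)$.*

*Proof.* Divide the range of $(t,u)$ into unit cubes. Above each one, divide $U$ into $O((1+u/c)^{D-1})$ parts, so that each piece is a cell. Take a cell containing $p=P_{(t,u,w')}$, and put $v=|u-u_w|$. Both $1+u/c$ and $c/(1+\sigma)$ are $O(1+v)$. It therefore suffices to bound the contribution of the cell by $C_K(1+\sigma)^{-1}e^{-x}(1+|t|+v)^{-K}$ for every $K$.

Suppose $v\le C_1(1+|t|)$, and put $y=t/\sqrt n$. By (2.3), $\mathbb E_p\ell(f_y)\ge|t|^2/4$. So either $\ell_0\ge|t|^2/8$, or $\Xi=|\ell(f_y)-\mathbb E_p\ell(f_y)|\ge|t|^2/8$. In the first case apply (2.4) at the threshold $x+|t|^2/8$, with $b=0$. In the second apply (2.4) to $\Xi$, whose halves are $O(|t|)$ in every $L^K$.

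Suppose $v>C_1(1+|t|)$, with $C_1$ large. Then (6.8) gives $|\mathbb E_p\ell(p)-x|\ge av(u+c)$. So either $|\ell(p)-x|$ or $|\ell(p)-\mathbb E_p\ell(p)|$ is at least $av(u+c)/2$. Apply (2.5) in the first case. Apply (2.4) in the second, where the halves are $O(u+c)$ in every $L^K$. ∎

Now let $R$ be a large constant, put $L=R^2$, and define the block
$$B(w)=\{(t,u,w'):\ |t|\le L,\ |u-u_w|\le L,\ w'\in w+[0,R/c]^{D-1}\}.$$

**Lemma 5.** *Locally uniformly in $w\in W'$,*
$$\mathbb P_0(E(B(w)))/\pi_n\to(2\pi)^{-D/2}R^{D-1}\{J(w)+o_R(1)\},$$
*where $o_R(1)\to0$ as $R\to\infty$, uniformly in $w$.*

*Proof.* Let $w_n\to w\in W'$ and $p=P_{(0,u_{w_n},w_n)}$. The block is a cell. Under $\mathbb P_p$, the variable $T=\ell(p)-x$ has mean zero and standard deviation $c\{1+o(1)\}$. On the block, with $v=u-u_{w_n}$ and $z=c(w'-w_n)$,
$$\sqrt n(P_\gamma-p)=h+o(1),\qquad h=t\cdot e+v\,\xi(w)+\partial\xi(w)z/\|\xi(w)\|.$$
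Let $V_n$ collect the variables $\nu(g/f)$, as $g$ runs through $e$, $s(w)$ and $\partial s(w)$.

First restrict the null supremum to $|t'|\le L'$. By (2.1)–(2.3), $\sup_B\ell-\ell(p)-\ell_0$ is approximated by
$$M(V_n)=\sup_h\{\nu(h/f)-\tfrac12\|h\|^2\}-\sup_{|t'|\le L'}\{t'\cdot\nu(e/f)-\tfrac12|t'|^2\}.$$
The error is at most $o(1)+\Xi$, where $\Xi$ is split and, by chaining, its halves tend to zero in probability. By (2.4), the event that $\Xi$ exceeds a fixed positive number contributes $o(\pi_n)$. By (2.5), the event $|T|>b$ contributes $O(e^{-b/2}\pi_n)$.

We next need a local limit theorem, which we prove by the Fourier method of Stone (1965). Let $\varphi$ be integrable and continuous, with compactly supported Fourier transform. Then
$$c\,\mathbb E_p\{\varphi(T)e^{ia\cdot V_n}\}=\frac1{2\pi}\int\hat\varphi(\tau/c)\,\mathbb E_pe^{i\tau T/c+ia\cdot V_n}\,d\tau.$$
Here $|\tau|=O(c)=o(\sqrt n)$. In this range the third-moment bound for characteristic functions dominates the expectation by $C_ae^{-\tau^2/8}$. By the central limit theorem, $(T/c,V_n)$ converges in law to $(G(s),V)$, where $V=(G(e),G(s),G(\partial s))$. So the integral converges to
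$$(2\pi)^{-1/2}\Big(\int\varphi\Big)\,\mathbb E\{e^{ia\cdot V}\mid G(s)=0\}.$$
Take $\varphi>0$, multiply it by arbitrary characters, and apply Lévy's continuity theorem. This shows that $c$ times the law of $(T,V_n)$ converges, on bounded ranges of $T$, to $(2\pi)^{-1/2}dT$ times the conditional law of $V$ given $G(s)=0$.

Since $d\mathbb P_0=e^{-x-T}d\mathbb P_p$ and $\int_{-M}^\infty e^{-T}dT=e^M$, the probability divided by $\pi_n$ converges to $(2\pi)^{-1/2}\mathbb E\{e^{M(V)}\mid G(s)=0\}$.

To remove the restriction $|t'|\le L'$, note that (2.3) gives $\mathbb E_p\ell(f_{y'})\le-|t'|^2/4$ for $|y'|<\delta$. If $\ell(f_{y'})\ge0$ for some such $y'$ with $|t'|>L'$, then $\sup_y|\nu(\partial_y\log f_y)|\ge L'/4$. This supremum is split and its halves have bounded moments. By (2.4) and Lemma 1, the restriction changes the probability by $O(\pi_n/L')+O(e^{-an})$. So we may let $L'\to\infty$.

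Finally, write $h=t\cdot e+a's+\partial s\,z$, an orthogonal decomposition. Since $L\gg R$, the value $a'=0$ is available for every $z$, and it is optimal when $G(s)=0$. The expectation therefore factors as
$$\mathbb E\exp\Big(\sup_{|t|\le L}\{t\cdot G(e)-\tfrac12|t|^2\}-\tfrac12|G(e)|^2\Big)\cdot\mathbb E\exp\sup_{g\in S}\{G(g)-\tfrac12\|g\|^2\},$$
where $S=\partial s\,[0,R]^{D-1}$. The first factor increases to one as $L\to\infty$. Regard $S$ as a subset of $\mathbb R^{D-1}$ and complete the square. The second factor equals
$$(2\pi)^{-(D-1)/2}\int_{\mathbb R^{D-1}}e^{-\mathrm{dist}(\zeta,S)^2/2}d\zeta=(2\pi)^{-(D-1)/2}\{JR^{D-1}+O(R^{D-2})\}.$$
This remains true when $J=0$. ∎

**Lemma 6.** *Put $a_n=(2\pi)^{-D/2}c^{D-2}e^{-x}$.*

*(a) If $B$ is the domain of a cone chart, then $\limsup\mathbb P_0(E(B))/a_n\le\int_WJ$.*

*(b) Let $W_1,\dots,W_N$ be closed cubes in the sets $W'$ of cone charts, and suppose that $s$ is an injective immersion on their disjoint union. If $B$ consists of all parameters above these cubes, then $\liminf\mathbb P_0(E(B))/a_n\ge\sum_i\int_{W_i}J$.*

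*Proof.* (a) Fix a compact $W''\subset W'$ and tile $\mathbb R^{D-1}$ by cubes of side $R/c$. For a cube meeting $W''$, apply Lemma 5 to its block. By Lemma 4, the other parameters above that cube contribute $O(R^{D-1}\pi_n/L)$. Again by Lemma 4, the remaining cubes contribute at most $Ca_n\{\mathrm{vol}(W\setminus W'')+o(1)\}$ in total. Sum, let $R\to\infty$, and let $W''$ increase to $W'$.

(b) Place blocks above the $W_i$ on a grid of spacing $(R+\sqrt R)/c$. By Lemma 5 and Bonferroni's inequality, it suffices to show that pairs of distinct blocks contribute $o_R(1)a_n$.

Divide the blocks into cells of unit size in $(t,u,cw)$. Take cells $\mathcal C\ni p$ and $\mathcal C'\ni p'$ in different blocks, and put $\mathfrak d=\sqrt n\|p-p'\|$. If they lie above nearby points of the same $W_i$, the immersion property shows that both norms of $\sqrt n(p-p')$ are comparable to $|t-t'|+|u-u'|+c|w-w'|$. Otherwise, injectivity and compactness make both norms of order $c$. These comparisons are uniform in $R$ for large $n$, and in particular $\mathfrak d\ge a\sqrt R$.

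By (2.2), $\mathbb E_p\{\ell(p'')-\ell(p)\}\le-\mathfrak d^2/4$ for all $p''\in\mathcal C'$. Let $\Xi$ be the supremum over $\mathcal C'$ of the absolute centered difference. Its halves are $O(\mathfrak d)$ in every $L^K$. If $\ell$ reaches $x$ on both cells, then $\ell(p)\ge x+\mathfrak d^2/8$ or $\Xi\ge\mathfrak d^2/8$. Lemma 2 bounds the probability by $C_K\pi_n\mathfrak d^{-K}$. Summing over pairs gives at most
$$C_KL^{2k+2}c^{D-1}\pi_n\Big(\sum_{j\ge\sqrt R}j^{D-2-K}+c^{D-1-K}\Big),$$
which is $o_R(1)a_n$ for large $K$. ∎

In Model F, Lemma 3 supplies a cone chart with $D=d+1$, and Theorem 2 follows from Lemmas 1 and 6. It remains to treat Model M.

**Coordinates.** Let $\Theta_j$ be the closed Voronoi cell of $\theta_j^0$ in $\Theta$. Take a mixing distribution $Q$ near the true one, with $m+q$ atoms, zero weights being allowed. Assign each atom to a cell containing it. In cell $j$, let $\beta_j$ be the total weight, $\bar\theta_j$ the mean, and $\vartheta_j$ a heaviest atom. Put $\lambda=(\beta_j,\bar\theta_j)_j$.

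Write the other $q$ atoms as $\vartheta_{j(i)}+\sigma_iv_i$, with $\sigma_i\ge0$, $|v_i|_\infty=1$ and weights $\tau_i^2$, where $\tau_i\ge0$. Label them so that $\sigma_i\tau_i$ is nonincreasing. If $\sigma_1\tau_1=0$, then $Q$ belongs to the null model. Otherwise define
$$\sigma_i\tau_i=\sqrt\rho\,\omega_i,\qquad1=\omega_1\ge\dots\ge\omega_q\ge0,\qquad z_i=\sigma_i-\tau_i.$$
Conversely, $Q$ is recovered from
$$\sigma_i,\tau_i=\tfrac12\{(z_i^2+4\sqrt\rho\,\omega_i)^{1/2}\pm z_i\},\qquad\alpha_j=\sum_{j(i)=j}\omega_i\tau_iv_i,\qquad\vartheta_j=\bar\theta_j-\sqrt\rho\,\alpha_j/\beta_j.$$

A *type* specifies the map $j(\cdot)$ and, for each $i$, a face of the cube containing $v_i$. There are finitely many types. For each type, $w=(\omega_2,\dots,\omega_q,v,z)$ ranges in a convex subset of $\mathbb R^{D-1}$.

As $Q$ tends to the true distribution, $\rho\to0$, $\sigma_i-z_i^+\to0$ and $\tau_i-z_i^-\to0$. The atom $\vartheta_j$ has weight at least $\beta_j/(q+1)$. So $w$ approaches the compact set $\mathcal K$ defined by
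$$\theta_i:=\theta_{j(i)}^0+z_i^+v_i\in\Theta_{j(i)},\qquad\sum_{j(i)=j}(z_i^-)^2\le\frac{q\beta_j^0}{q+1}.$$
Cover a small neighborhood of $\mathcal K$ by finitely many small nonoverlapping cubes. Let $W$ be the interior of the intersection of one cube with the convex range of $w$. For small $\rho$ and $\lambda$ near its true value, the formulas above define mixing distributions on $\Theta^+$. The closures of these finitely many families cover a neighborhood of $f$ in the alternative model.

**The families are cone charts.** Put $\Psi(\vartheta,\sigma,v)=\int_0^1(1-a)\nabla^2\psi_{\vartheta+a\sigma v}[v,v]\,da$. Taylor's formula at $\vartheta_j$ shows that the mixture density is $f_\lambda+\rho g$, where
$$g=\sum_i\omega_i^2\,\Psi(\vartheta_{j(i)},\sigma_i,v_i)-\sum_j\beta_j^{-1}\Psi(\vartheta_j,\sqrt\rho/\beta_j,\alpha_j).$$
The derivatives of $\sigma_i$ and $\tau_i$ in $z_i$ are at most one in absolute value. Moreover
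$$\omega_i\partial_{\omega_i}\sigma_i=2\rho\,\partial_\rho\sigma_i=\frac{\sigma_i\tau_i}{\sigma_i+\tau_i}\le\frac{\rho^{1/4}}2,$$
and the same holds for $\tau_i$. Every occurrence of $\sigma_i$ or $\tau_i$ in $g$ carries a factor $\omega_i$. Hence $\partial_\lambda g$ and $\partial_wg$ are bounded, and $\rho\,\partial_\rho g\to0$ uniformly. As $(\lambda,\rho)$ tends to its null value, $g$ converges uniformly. Its $w$-derivative converges locally uniformly on $W'=\{\text{all }z_i\ne0\}$.

Replace $\lambda$ by $y$ using the inverse function theorem. The chain rule gives the limits required of a cone chart, with
$$\xi(w)=\sum_{z_i>0}\frac{\omega_i^2}{z_i^2}\,\xi_{\theta_i}+\frac12\sum_j\Pi\,\mathrm{tr}(M_j\nabla^2\psi_{\theta_j^0}),\qquad M_j=\sum_{j(i)=j,\ z_i\le0}\omega_i^2v_iv_i^T-\frac{\alpha_j\alpha_j^T}{\beta_j^0},\tag{6.9}$$
where now $\alpha_j=\sum_{j(i)=j}\omega_iz_i^-v_i$.

On $\overline W$ we have $\sum_{j(i)=j}(z_i^-)^2<\beta_j^0$. By the Cauchy–Schwarz inequality, $M_j$ therefore dominates a positive multiple of its first sum. Since $\omega_1=1$, A3 shows that $\xi\ne0$ on $\overline W$. As $\xi$ is continuous there, $\inf\|\xi\|>0$.

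**The volume.** Suppose that exactly $b\ge1$ of the $z_i$ are negative and the others are positive. Each $M_j$ is positive semidefinite, and the ranks sum to at most $b$. So by (6.9), the cone $\{\rho\xi(w)\}$ lies in a smooth image of a set of dimension $(q-b)(d+1)+bd<D$. Consequently $(\rho,w)\mapsto\rho\xi(w)$ is nowhere an immersion on this region, and $J=0$ there.

Now suppose that all $z_i$ are positive, and put $\eta_i=\omega_i^2/z_i^2$. Up to null sets, the sets $\mathcal K\cap\{\text{all }z_i>0\}$ of all types together parametrize each unordered $q$-tuple $\{(\eta_i,\theta_i)\}$ exactly once, modulo scaling of $\eta$. Consider the open part where the $\theta_i$ are distinct and interior to their Voronoi cells, and where $w$ is interior to its convex range. This part has full measure, and by A3 the map $s$ is an injective immersion on it. Hence
$$\sum_{\text{types}}\int_{\mathcal K}J=\kappa_0.$$
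This number is positive, and it is finite because $J$ is bounded.

Lemmas 1 and 6(a) now give $\limsup\mathbb P_0(\Lambda_n\ge c^2)/a_n\le\kappa_0$, on shrinking the neighborhoods of $\mathcal K$. For the lower bound, exhaust the open part just described by finitely many disjoint closed cubes. For small $(y,\rho)$, the densities above these cubes belong to the alternative model. Lemma 6(b) gives $\liminf\mathbb P_0(\Lambda_n\ge c^2)/a_n\ge\kappa_0$. ∎

## Appendix A: An Explicit Expression for $\kappa_0$

Let $\mathbb C^\star(\theta,\theta')=\langle\xi_\theta,\xi_{\theta'}\rangle$, the adjusted covariance function of Pilla and Loader. Let $\Sigma(\theta_1,\dots,\theta_q)$ be the $D\times D$ Gram matrix of $(\xi_{\theta_i},\nabla\xi_{\theta_i})_{i\le q}$. Its entries are derivatives of $\mathbb C^\star$.

The map $(\eta,\theta)\mapsto\sum_i\eta_i\xi_{\theta_i}$ has Jacobian $(\det\Sigma)^{1/2}\prod_i\eta_i^d$ and is almost everywhere $q!$-to-one. Integrate $e^{-\|g\|^2/2}$ over the cone generated by $\mathcal M$, once in these coordinates and once in polar coordinates. This gives
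$$\kappa_0=\frac{2^{1-D/2}}{q!\,\Gamma(D/2)}\int_{\Theta^q}\int_{(0,\infty)^q}(\det\Sigma)^{1/2}\prod_i\eta_i^d\,\exp\Big\{-\frac12\sum_{i,j}\eta_i\eta_j\mathbb C^\star(\theta_i,\theta_j)\Big\}\,d\eta\,d\theta.$$
For $q=1$ it reduces to $\int_\Theta\mathbb C^\star(\theta,\theta)^{-(d+1)/2}(\det\Sigma)^{1/2}d\theta$, the leading constant of Pilla and Loader.
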